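# The minimum degree of minimal Ramsey graphs for almost-cliques, from Ramsey's theorem alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_{t,d}$ be the clique $K_t$ with one added vertex of degree $d$. Grinshpun, Raina and Sengupta proved that, for $2\le d\le t$, the smallest minimum degree of a minimal Ramsey graph for $H_{t,d}$ is $d^2$. We give a short proof whose only outside ingredient is Ramsey's theorem. One construction covers the whole range, including the theorem of Burr, Erdős and Lovász for cliques.

## 1. Introduction

All graphs are finite, and a *colouring* is a red/blue colouring of the edges. Given a graph $H$, a colouring is *good* if it has no monochromatic copy of $H$. A graph is *Ramsey for $H$* if it has no good colouring. It is *minimal* if, in addition, no proper subgraph is Ramsey for $H$. Let $s(H)$ be the smallest minimum degree of a minimal Ramsey graph for $H$.

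Let $H_{t,d}$ consist of $K_t$ and one further vertex joined to $d$ of its vertices.

**Theorem** ([1] for $d=t$; [7] for $d<t$). *For all $2\le d\le t$, we have $s(H_{t,d})=d^2$.*

### Previous proofs

The lower bound is a short greedy argument. The difficulty lies in the upper bound, where a prescribed colouring has to be forced on part of a graph. The proof of Grinshpun, Raina and Sengupta [7], the only proof of the full theorem that I know, has three cases.

* For $d=t$ it quotes Burr, Erdős and Lovász [1], who constructed signal senders for cliques. Fox and Lin [6] gave another proof of this case.
* For $3\le d<t$ it quotes the theorem of Burr, Nešetřil and Rödl [2] on senders for 3-connected graphs. Neither this theorem nor its multicolour extension by Rödl and Siggers [11] covers the remaining case.
* For $2=d<t$ it quotes a lemma of Fox, Grinshpun, Liebenau, Person and Szabó [5]. That lemma combines the theorem of Folkman and Nešetřil–Rödl on Ramsey graphs without larger cliques [4, 8] with hypergraphs of large girth and small independence number [3]. The proof joins $t-2$ of the resulting graphs, analyses the join inductively, chains senders to separate their signal edges, and then checks that the senders can be glued together.

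### What is new

All three cases, and all the results they quote, are replaced by Lemma 2 below. It gives a graph which, when joined completely to four vertices, imposes exactly one condition: the edges among those four vertices must have the same colour. Since the lemma is an equivalence, it can be applied repeatedly with no further gluing argument.

The idea is to start from a graph that is one edge short of forcing a red $H$ or a blue $K_{k-1}$, where $k$ is the clique number of $H$. Such a graph exists by Ramsey's theorem. Its criticality supplies at once the red and blue subgraphs that [5, 7] extract from Folkman graphs.

The surrounding ideas are known, and are proved here in full. The lower bound and the final colour pattern are essentially those of [1, 7], and the two reference edges in Corollary 3 are used as in [7]. Sorting the vertices of a complete join by their colour patterns is the "focusing" of [5], and critical graphs are a standard tool in constructing senders. Lemma 1 is classical [3, 9]; we give a direct proof in the style of the Erdős–Hajnal shift graphs.

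The only result used without proof is the following.

**Ramsey's theorem** [10]. *For all positive integers $q$ and $m\le M$ there is an $N$ such that, whenever the $m$-subsets of $[N]=\{1,\dots,N\}$ are split into $q$ classes, some $M$-subset of $[N]$ has all its $m$-subsets in one class.*

### Notation

Fix $2\le d\le t$ and put $H=H_{t,d}$. Let $k\ge 3$ be the clique number of $H$, so $k=t$ if $d<t$ and $k=t+1$ if $d=t$. Write $K_m^-$ for $K_m$ minus an edge. We use two evident facts.

* **(H1)** $H$ is a subgraph of $K_{k+1}^-$.
* **(H2)** $H$ consists of a $K_k$ and at most one further vertex, which has at least two neighbours in the $K_k$.

## 2. Forcing a colouring

**Lemma 1.** *For every graph $A$ and every $q\geq 1$ there is a graph $W$ whose edges are partitioned into copies of $A$, called blocks, such that:*

*(a) whenever $V(W)$ is split into $q$ classes, some block has all its vertices in one class;*

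*(b) the three edges of any triangle belong to one block.*

*Proof.* Let $V(A)=[n]$ and let $N$ be large. The vertices of $W$ are the $(2n-1)$-subsets of $[N]$. For each set $Y=\{y_1<\dots<y_{2n}\}\subseteq[N]$, insert a copy $A_Y$ of $A$, placing vertex $i$ at $Y\setminus\{y_{2i}\}$. An edge $PQ$ of $A_Y$ determines $Y=P\cup Q$, so these blocks are edge-disjoint. Ramsey's theorem gives (a).

For (b), let $PQR$ be a triangle, and write $P=Z\cup\{a\}$ and $Q=Z\cup\{b\}$, where $Z=P\cap Q$. The set $R$ omits exactly one element of $P$ and exactly one of $Q$. So if $R$ omits some $z\in Z$, then $R=(P\cup Q)\setminus\{z\}$, and all three edges belong to $A_{P\cup Q}$.

Otherwise $R=Z\cup\{c\}$, and by symmetry we may assume $a<b<c$. As $PQ$ and $QR$ are edges, $b$ occupies an even position in both $Z\cup\{a,b\}$ and $Z\cup\{b,c\}$. This is impossible, since the two positions differ by one. ∎

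To *attach* a graph $W$ to a set $X$ of vertices means to add a disjoint copy of $W$ together with all edges between that copy and $X$.

**Lemma 2.** *There is a graph $W$ with the following property. Let $X$ be a set of four vertices in any graph $G$, and obtain $G'$ from $G$ by attaching $W$ to $X$. Then a good colouring of $G$ extends to a good colouring of $G'$ if and only if all edges inside $X$ have the same colour.*

*Proof.* Call a colouring *light* if it has no red $H$ and no blue $K_{k-1}$. A large complete graph has no light colouring, by Ramsey's theorem, while an edgeless graph has one. Deleting edges one at a time, we find a graph $A$ and a non-edge $e$ of $A$ such that $A$ has a light colouring but $A+e$ does not. Trying each colour on $e$ shows that

$$\text{every light colouring of } A \text{ contains a red copy of } H \text{ minus an edge, and a blue } K_{k-1}^-. \tag{$*$}$$

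Let $W$ be given by Lemma 1 for this $A$ and $q=16$.

*Only if.* Take a good colouring of $G'$, and classify the vertices of $W$ by the colours of their four edges to $X$. By Lemma 1(a), there is a block $B$ such that each vertex of $X$ is joined to all of $B$ in a single colour. Two vertices of $X$ use the same colour. Swapping the colours if necessary, we may assume that it is blue.

A blue $K_{k-1}$ in $B$ would form a blue $K_{k+1}^-$ with these two vertices, which is impossible by (H1). So the colouring of $B$ is light, and $(*)$ applies to $B$.

No vertex of $X$ is joined to $B$ in red, since it could replace an end of the missing edge in the red copy of $H$ minus an edge, giving a red $H$. Thus all edges between $X$ and $B$ are blue. A blue edge inside $X$ would now form a blue $K_{k+1}^-$ with the blue $K_{k-1}^-$ in $B$. Hence all edges inside $X$ are red.

*If.* Take a good colouring of $G$ in which, by symmetry, all edges inside $X$ are red. Give every block of $W$ a light colouring, and colour all edges between $W$ and $X$ blue.

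By Lemma 1(b), all edges of a clique in $W$ lie in one block. The same holds for a copy of $H$, because by (H2) each edge outside its $K_k$ lies in a triangle with an edge of the $K_k$. So the colouring of $W$ is light. As $H$ is connected and no red edge joins $W$ to $G$, there is no red $H$ in $G'$.

Suppose there is a blue $H$. A blue clique that meets $W$ has at most $k-2$ vertices in $W$, at most one in $X$, and none elsewhere. So the $K_k$ of the blue $H$ lies in $G$. Since the colouring of $G$ is good, this copy of $H$ must have a further vertex, lying in $W$. By (H2), that vertex has two neighbours in the blue $K_k$. They span a blue edge inside $X$, a contradiction. ∎

**Corollary 3.** *Let $\psi$ be a good colouring of a graph $G$ that contains $H$. Then there is a graph $F\supseteq G$ such that $F$ has a good colouring, and every good colouring of $F$ agrees with $\psi$ on $G$, up to swapping the colours.*

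*Proof.* Add to $G$ two isolated edges $e_{\rm red}$ and $e_{\rm blue}$, coloured as named. The colouring remains good. For each edge $f$ of $G$ in turn, attach a new copy of $W$ to the four ends of $f$ and $e_{\psi(f)}$. These four vertices span only these two edges, so by Lemma 2 the good colouring extends at every step. Let $F$ be the final graph.

In any good colouring of $F$, Lemma 2 shows that each edge $f$ of $G$ has the same colour as $e_{\psi(f)}$. The edges $e_{\rm red}$ and $e_{\rm blue}$ have different colours, since otherwise $G$, which contains $H$, would be monochromatic. ∎

## 3. Proof of the theorem

### Upper bound

Take a complete graph on a set $S$ of $d^2$ vertices, split into parts $S_1,\dots,S_d$ of size $d$. Colour the edges inside parts red and the edges between parts blue. There is no monochromatic $K_{d+1}$. Extend each monochromatic $d$-clique $D\subseteq S$ to a $t$-clique $Q_D$ of the same colour, using $t-d$ new vertices for each $D$. Call the resulting graph $G$ and its colouring $\psi$. The graph $G$ contains $H$: take $Q_{S_1}$ and any vertex of $S_2$.

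We check that $\psi$ is good. A monochromatic clique with more than $d$ vertices must contain a new vertex, and therefore lies in some $Q_D$. Now $H$ is the union of two cliques (equal if $d=t$) that have more than $d$ vertices each and at least $d$ vertices in common. Distinct cliques $Q_D$ share fewer than $d$ vertices. So a monochromatic $H$ would lie in a single $Q_D$, which is impossible because $H$ has $t+1$ vertices.

Take $F$ from Corollary 3, and form $F^+$ by adding a vertex $v$ whose neighbourhood is $S$. Suppose that $F^+$ has a good colouring. We may assume that it agrees with $\psi$ on $G$. For each $i$ there is a blue edge $vx_i$ with $x_i\in S_i$, since otherwise $v$ and $Q_{S_i}$ form a red $H$. But then $D=\{x_1,\dots,x_d\}$ is a blue $d$-clique, and $v$ and $Q_D$ form a blue $H$, a contradiction.

Thus $F^+$ is Ramsey for $H$, while $F^+-v=F$ is not. A minimal Ramsey subgraph of $F^+$ must therefore contain $v$, and so $s(H)\le |S|=d^2$.

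### Lower bound

Suppose that a minimal Ramsey graph $\Gamma$ for $H$ has a vertex $v$ of degree less than $d^2$. Take a good colouring of $\Gamma-v$, and a maximal family of vertex-disjoint red $d$-cliques in the neighbourhood of $v$. The family has at most $d-1$ members. Let $U$ be their union. Colour the edges from $v$ to $U$ blue and the other edges at $v$ red.

By maximality of the family, $v$ lies in no red $K_{d+1}$. A blue clique meets each member of the family at most once, so $v$ lies in no blue $K_{d+1}$ either. Every vertex of $H$ lies in a $K_{d+1}$, so $v$ lies in no monochromatic $H$. We have found a good colouring of $\Gamma$, a contradiction. Hence $s(H)\ge d^2$. ∎

## References

1. S. A. Burr, P. Erdős and L. Lovász, On graphs of Ramsey type, *Ars Combin.* 1 (1976), 167–190.
2. S. A. Burr, J. Nešetřil and V. Rödl, On the use of senders in generalized Ramsey theory for graphs, *Discrete Math.* 54 (1985), 1–13.
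3. P. Erdős and A. Hajnal, On chromatic number of graphs and set-systems, *Acta Math. Acad. Sci. Hungar.* 17 (1966), 61–99.
4. J. Folkman, Graphs with monochromatic complete subgraphs in every edge coloring, *SIAM J. Appl. Math.* 18 (1970), 19–24.
5. J. Fox, A. Grinshpun, A. Liebenau, Y. Person and T. Szabó, What is Ramsey-equivalent to a clique?, *J. Combin. Theory Ser. B* 109 (2014), 120–133.
6. J. Fox and K. Lin, The minimum degree of Ramsey-minimal graphs, *J. Graph Theory* 54 (2007), 167–177.
7. A. Grinshpun, R. Raina and R. Sengupta, Minimum degrees of minimal Ramsey graphs for almost-cliques, arXiv:1406.6746 (2014).
8. J. Nešetřil and V. Rödl, The Ramsey property for graphs with forbidden complete subgraphs, *J. Combin. Theory Ser. B* 20 (1976), 243–249.
9. J. Nešetřil and V. Rödl, Partitions of vertices, *Comment. Math. Univ. Carolin.* 17 (1976), 85–95.
10. F. P. Ramsey, On a problem of formal logic, *Proc. London Math. Soc.* (2) 30 (1930), 264–286.
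11. V. Rödl and M. Siggers, On Ramsey minimal graphs, *SIAM J. Discrete Math.* 22 (2008), 467–488.
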